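\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\prob{\mathbb P}
\def\de{{\rm d}}
\def\eps{\epsilon}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cW{\mathcal W}
\def\sA{\mathsf A}
\def\dw{\frac{\de\omega}{2\pi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Exact Learning Curves for Random Networks of\\ Non-Linear Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much one trajectory reveals about the couplings of a dense, non-linear network of $p$ stochastic differential equations. For recurrent networks with Gaussian couplings, observed for a time $T=\tau p$, we compute the limits of the mutual information, the minimum mean square error and the smallest achievable fraction of wrong signs, for every $\tau>0$. No contraction or mixing is assumed, and the network may be chaotic. The hypothesis is that a deterministic mean-field equation, describing a single coordinate, has a unique solution. We verify it for two classes of SDE's, one of which extends into the chaotic phase, and for sigmoidal networks in discrete time at every gain. The main step is a proof of the linear equivalence proposed in the physics literature: the full covariance matrix of the non-linear network is asymptotically that of a stable linear network with the same couplings.
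\end{abstract}

\section{Introduction}

Let $\{x_t\}_{t\ge0}$ be the process in $\R^p$ that solves the stochastic differential equation (SDE)
\begin{equation}\label{eq:model}
\de x_t=\big(-x_t+A\phi(x_t)\big)\,\de t+\de b_t,\qquad x_0=0 .
\end{equation}
Here $b$ is a standard Brownian motion, the known function $\phi:\R\to\R$ acts on each coordinate, and the unknown matrix $A$ has independent $N(0,1/p)$ entries. This is the random neural network of Sompolinsky, Crisanti and Sommers \cite{SCS}, driven by noise. By rescaling, any coupling strength and any positive noise level can be absorbed into $\phi$. We observe $X^T=\{x_t\}_{0\le t\le T}$ and want to learn $A$.

Bento, Ibrahimi and Montanari \cite{BIM} asked how long a high-dimensional SDE has to be observed before its drift can be learned. They bounded the mutual information $I(A;X^T)$ through an identity of Kadota, Zakai and Ziv \cite{KZZ}, and deduced that dense linear systems need a time at least of order $p$. For non-linear systems, too, they obtained a lower bound on the time. This leaves open what the information actually is, and what accuracy can be reached in a given time.

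We answer both questions for \eqref{eq:model} when $T=\tau p$ and $p\to\infty$. There are two difficulties. First, the correlations between different coordinates are of order $p^{-1/2}$. Mean-field theory neglects them, but there are $p^2$ of them and they change the answer at leading order. Second, they must be controlled for a time of order $p$, with $A$ held fixed, while perturbations of the state may grow exponentially.

The results hold whenever the mean-field equation has a unique solution, a condition called (U) below. It involves neither $p$ nor $A$. We prove (U) for every sigmoid in the discrete-time version of the model \cite{MSS},
\begin{equation}\label{eq:discrete}
x_{t+1}=A\phi(x_t)+b_t,\qquad x_0=0,\qquad b_t\ \text{i.i.d. } N(0,I).
\end{equation}
In continuous time we prove it for moderate gains and for a family of chaotic networks. We have not proved it for $\phi=g\tanh$ with large $g$ in continuous time, so in that case our formulas remain conditional.

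\subsection{Illustration}

Take \eqref{eq:discrete} with $\phi=g\tanh$ and $g$ large. A typical coordinate is close to a centered Gaussian variable $\xi$ of variance $v\approx g^2$. At each step, the squared norm of a generic small perturbation is multiplied by about $\E\phi'(\xi)^2$, which is of order $g$. The network is therefore strongly chaotic.

Nevertheless, we show that its rates $\phi(x_t)$ have the same covariance matrix, and give the same learning curve, as the linear recursion
\[
\varphi_{t+1}=aA\varphi_t+\text{white noise},\qquad a=\E\phi'(\xi)\approx\sqrt{2/\pi},
\]
which is stable. If $\Gamma$ is the stationary covariance of this recursion, the best relative squared error for large $\tau$ is asymptotic to $\Tr(\Gamma^{-1})/(p\tau)$. By Jensen's inequality this is strictly larger than the value obtained by treating the coordinates as independent.

\subsection{Related Work}

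Work after \cite{BIM} has given rates for sparse drifts \cite{BI,MPP}, for linear systems without mixing \cite{Simchowitz}, and for non-linear systems under stability or mixing conditions \cite{FRS,ZT}. These bounds hold up to constants. Exact limits in the proportional regime are known for regression problems whose design does not depend on the unknown parameter; see \cite{RP,LFSW} and, for time series, \cite{LT}. In \eqref{eq:model} the design is generated by $A$ itself. For a model with this feature, the kinetic Ising model, Bachschmid-Romano and Opper \cite{BRO} computed learning curves of particular estimators by the replica method, and raised the question of the Bayes estimator. We know of no earlier rigorous learning curve for a non-linear recurrent network.

Covariance spectra of linear random networks were studied in \cite{HS,ZV}. The ansatz that a non-linear network has the covariance of a linear one was put forward by Shen and Hu \cite{ShenHu} and developed with the methods of physics by Clark \cite{Clark}; a version for spins appears in \cite{BRO}. Splitting the activity into a linear response and a residual is an idea from this literature. Rigorous mean-field theory \cite{BAG,MS} concerns bounded times and does not resolve the correlations between coordinates. Linear equivalence is known for feed-forward networks, whose layers have independent weights \cite{FW}.

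Our proof uses several known tools. Asymptotic freeness of weights and activations was studied in \cite{Yang}, and estimates that are uniform over diagonal matrices are used for spin glasses in \cite{JSS}. The normal approximation follows \cite{Chatterjee,NP}. The passage from quadratic forms to spectra follows the idea of \cite{BZ}, and equation \eqref{eq:fixed} below has the form of the deterministic equivalents in \cite{CDS}.

\section{Main Results}

We write $Q^*$ for the adjoint of $Q$, $\|Q\|$ for its operator norm, $\tr=p^{-1}\Tr$, and $\|Q\|_r=(\tr|Q|^r)^{1/r}$. Vectors are measured by $\langle u,u'\rangle=u^*u'/p$ and $|u|^2=\langle u,u\rangle$. The matrices $\sqrt p\,A$ are the corners of one infinite array of independent standard Gaussians. Unless stated otherwise $\phi$ is an \emph{activation}, meaning that it is odd, not identically zero, and bounded and continuous together with its first three derivatives. Put
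\[
\phi_t=\phi(x_t),\qquad G_T=\frac1p\int_0^T\phi_t\phi_t^*\,\de t .
\]
As in \cite{BIM}, the starting point is the identity of \cite{KZZ}.

\begin{lemma}\label{lem:posterior}
Given $X^T$, the rows of $A$ are independent Gaussian vectors with covariance $p^{-1}(I+G_T)^{-1}$. The posterior mean is the ridge estimator $\widehat A=p^{-1}\int_0^T(\de x_t+x_t\de t)\phi_t^*\,(I+G_T)^{-1}$, and
\[
\frac{I(A;X^T)}{p^2}=\frac12\E\tr\log(I+G_T),\qquad
\E\|\widehat A-A\|_2^2=\E\tr(I+G_T)^{-1}.
\]
\end{lemma}
\begin{IEEEproof}
By Girsanov's theorem the log-likelihood is a sum over the rows of $A$ of quadratic functions with Hessian $-pG_T$. This gives the posterior and the error. By \cite{KZZ}, $I(A;X^T)$ is half the time integral of the expected posterior variance of the drift. That variance is $\phi_t^*(I+G_t)^{-1}\phi_t=p\,\frac{\de}{\de t}\log\det(I+G_t)$.
\end{IEEEproof}

\subsection{The Mean-Field Equation}

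Let $f$ be a bounded continuous covariance kernel on $(-\infty,0]^2$. Let $h$ be a centered Gaussian process with covariance $f$, and let $w$ be an independent scalar Brownian motion. The mean-field equation \cite{SCS,SGH} is
\begin{equation}\label{eq:MF}
f(t,s)=\E\,\phi(\xi_t)\phi(\xi_s),\qquad
\xi_t=\int_{-\infty}^te^{s-t}(h_s\,\de s+\de w_s).
\end{equation}
A solution always exists (Lemma \ref{lem:limit}). Our hypothesis is
\begin{center}
(U)\quad equation \eqref{eq:MF} has only one solution.
\end{center}
Shifting a solution in time gives another one. So under (U) the solution is stationary and extends to the whole line. We then write $f(t,s)=f(t-s)$ and
\[
c(t-s)=\E\xi_t\xi_s,\qquad v=c(0),\qquad a=\E\phi'(\xi_0).
\]
For $|y|\le v$ let $\Psi(y)=\E\phi(Y)\phi(Y')$, where $(Y,Y')$ is a centered Gaussian pair with variances $v$ and covariance $y$. Thus $f=\Psi(c)$. Lemma \ref{lem:MF} shows that $|a|<1$ at any gain, that $c$ and $f$ decay exponentially, and that
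\begin{equation}\label{eq:ode}
c'(u)^2=c(u)^2-2\int_0^{c(u)}\Psi(y)\,\de y\quad(u>0),\qquad c'(0+)=-\tfrac12 .
\end{equation}
Let $\hat f(\omega)=\int e^{-i\omega u}f(u)\,\de u$. This function is non-negative, bounded and integrable. Define
\begin{equation}\label{eq:S}
R_\omega=\big((1+i\omega)I-aA\big)^{-1},\quad
S_A(\omega)=(1+\omega^2-a^2)\hat f(\omega)R_\omega R_\omega^*,\quad
\Gamma_A(u)=\int e^{i\omega u}S_A(\omega)\dw .
\end{equation}

\subsection{Learning Dense Non-Linear SDE's}

Let $\sA$ be Voiculescu's circular operator \cite{MiSp}. The trace of a polynomial in $\sA,\sA^*$ is the limit of the normalized trace of the same polynomial in $A,A^*$. For $\tau,z>0$ the equations
\begin{equation}\label{eq:fixed}
e(\omega)=\tr\big(S_{\sA}(\omega)\Sigma\big),\qquad
\Sigma=\Big(z+\tau\int\frac{S_{\sA}(\omega)}{1+e(\omega)}\dw\Big)^{-1}
\end{equation}
have exactly one solution with $e\ge0$, which can be found by iteration (Lemma \ref{lem:fixed}).

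\begin{theorem}\label{th:main}
Assume (U). Let $T=\tau p$, and let $(e,\Sigma)$ solve \eqref{eq:fixed} with $z=1$. As $p\to\infty$,
\begin{align}
\frac1{p^2}I(A;X^T)&\to-\frac12\tr\log\Sigma+\frac\tau2\int\Big[\log(1+e(\omega))-\frac{e(\omega)}{1+e(\omega)}\Big]\dw,\label{eq:info}\\
\min_{\widehat M}\E\|\widehat M(X^T)-A\|_2^2&\to\tr\Sigma,\label{eq:mmse}\\
\min_{\widehat M}\frac1{p^2}\sum_{i,j}\prob\big(\widehat M_{ij}(X^T)\ne\sign A_{ij}\big)&\to\frac1\pi\arcsin\sqrt{\tr\Sigma}.\label{eq:sign}
\end{align}
The minima are over all estimators, and are attained by $\widehat A$ and $\sign\widehat A$.
\end{theorem}

The operator $S_{\sA}(\omega)$ lies between two positive multiples of $\hat f(\omega)$. So as $\tau\to\infty$ we have $\|\Sigma\|=O(1/\tau)$ and $e\to0$, and hence $\tau\tr\Sigma\to\tr\Gamma_{\sA}(0)^{-1}$.

The next theorem is the linear equivalence behind these formulas.

\begin{theorem}\label{th:equiv}
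Assume (U). The following hold for almost every array of couplings.
\begin{itemize}
\item[(i)] If $t=t(p)\to\infty$ and $\log t=o(p)$, then for every $u$,
\[
\big\|\E[\phi_{t+u}\phi_t^*\mid A]-\Gamma_A(u)\big\|_1\to0 .
\]
In particular the eigenvalue distribution of $\Cov(\phi_t\mid A)$ converges to the law of $\Gamma_{\sA}(0)$.
\item[(ii)] For all $\tau,z>0$, $\tr(zI+G_{\tau p})^{-1}\to\tr\Sigma$ in probability given $A$, where $\Sigma$ solves \eqref{eq:fixed}. This determines the limiting spectrum of the sample covariance.
\end{itemize}
\end{theorem}

\subsection{Classes of Networks}

Below, $Z$ denotes a standard Gaussian variable.

\begin{theorem}\label{th:classes}
Condition (U) holds in each of the following cases.
\begin{itemize}
\item[(i)] $\Lambda:=\sup_{r^2\ge1/2}\max\{\E\phi'(rZ)^2,\E Z^2\phi'(rZ)^2\}<1$. This includes $\|\phi'\|_\infty<1$, and $\phi=g\tanh$ with $0<g\le1.2$.
\item[(ii)] $\phi(x)=\psi(x)+g\sin(\nu x)$, where $\psi$ is zero or an activation with $\|\psi'\|_\infty^2+\|\psi\|_\infty\|\psi''\|_\infty<1$, the amplitude $g>0$ is arbitrary, and $\nu\ge\nu_0(\psi,g)$.
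\end{itemize}
Moreover, \eqref{eq:info}--\eqref{eq:sign} hold for the linear SDE $\phi(x)=ax$, $0<|a|<1$, with $S_A=a^2R_\omega R_\omega^*$.
\end{theorem}

In case (ii), if $g^2>1+2\|\psi\|_\infty^2$ and $\nu$ is large, then $f(0)>v$. This is the mean-field criterion for chaos found in \cite{SGH}.

A \emph{sigmoid} is a non-decreasing activation such that $\phi(x)/x$ is non-increasing for $x>0$. Examples are $g\tanh(\nu x)$ for all $g,\nu>0$.

\begin{theorem}\label{th:discrete}
Consider \eqref{eq:discrete} with any sigmoid. Let $v$ be the unique solution of $v=1+\E\phi(\sqrt vZ)^2$ and let $a=\E\phi'(\sqrt vZ)$. Then $|a|<1$, and the conclusions of Theorems \ref{th:main} and \ref{th:equiv} hold with no further hypothesis. Here $T=\lfloor\tau p\rfloor$, time integrals are sums, frequencies lie in $[-\pi,\pi]$, and
\[
R_\omega=(e^{i\omega}I-aA)^{-1},\qquad S_A(\omega)=(1-a^2)(v-1)R_\omega R_\omega^* .
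\]
If $\mu$ is the law of $(1-a^2)(v-1)\sum_{n\ge0}a^{2n}\sA^n\sA^{*n}$, then $e$ is constant and \eqref{eq:fixed} becomes
\[
e=\int\frac{\lambda\,\mu(\de\lambda)}{z+\tau\lambda/(1+e)},\qquad
\tr\Sigma=\int\frac{\mu(\de\lambda)}{z+\tau\lambda/(1+e)} .
\]
\end{theorem}

\section{Proofs and technical lemmas}

The Jacobian of the flow is built from $A$ and from diagonal matrices that depend on $A$ in a complicated way. We avoid this dependence by treating all diagonal matrices at once. This describes the fluctuations on a bounded time interval, started from \emph{any} state. We then show that the states which behave as mean-field theory predicts form a set that the process leaves only at an exponentially small rate. Finally we add up the information one time block at a time.

For a kernel $g$ on $\R^2$ put
\[
\cK g(t,s)=\int_{-\infty}^t\int_{-\infty}^se^{t'-t+s'-s}g(t',s')\,\de s'\de t'.
\]
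Let $\delta$ be the kernel $\delta(t-s)$ and $\mathbf 1_r$ the indicator of $[r,\infty)^2$. The process $\xi$ in \eqref{eq:MF} has covariance $\cK[\delta+f]$, and in particular variance at least $1/2$. The next two lemmas are deterministic and are proved in the Appendix.

\begin{lemma}\label{lem:MF}
Assume (U). Then $|a|<1$, $0<c(u)\le ve^{-|u|/(2v)}$, and \eqref{eq:ode} holds. The equation
\begin{equation}\label{eq:k}
k=c-\cK\big[\mathbf 1_0(\delta+\Psi(c)-\Psi(k))\big]
\end{equation}
has a unique solution on $[0,\infty)^2$ with $|k|\le v$, and $\kappa(t):=k(t,t)$ decreases to $0$.
\end{lemma}

\begin{lemma}\label{lem:fixed}
Equation \eqref{eq:fixed} has a unique solution $e\ge0$. It is even, and it is the limit of the iteration started from $e=0$.
\end{lemma}

\subsection{Properties of the coupling matrix}

Consider a word $A_1D_1\cdots A_nD_n$ with $A_j\in\{A,A^*\}$ and $D_j$ diagonal, written around a circle. A \emph{pairing} matches all the letters $A_j$ by non-crossing chords, each joining an $A$ to an $A^*$. The chords cut the disc into faces. The \emph{weight} of a pairing is the product, over the faces, of the normalized trace of the product of the $D_j$ on that face.

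\begin{lemma}\label{lem:A}
Almost surely, for every $n\ge1$:
\begin{itemize}
\item[(A1)] $\limsup_p\|A^n\|\le n+1$.
\item[(A2)] $\lim_{\gamma\to0}\limsup_p\max\|(A^n)_{E,E'}\|=0$, where the maximum is over index sets $E,E'$ of size at most $\gamma p$.
\item[(A3)] $\tr(A_1D_1\cdots A_nD_n)$ is the total weight of its pairings plus $o(1)$, uniformly over all diagonal $D_j$ with $\|D_j\|\le1$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(A1) is the theorem of Bai and Yin \cite{BY}. For the other two claims, replace $A$ by its Euclidean projection onto $\{\|A\|\le3\}$. The projection is $1$-Lipschitz and equals $A$ except with exponentially small probability. It changes the expectations below by $o(1)$.

For unit vectors $u,u'$, orthogonal invariance gives $\E\,u^*A^nu'=u^*u'\,\E\tr A^n=o(1)$. This variable is $O(p^{-1/2})$-Lipschitz in the entries of $\sqrt pA$, so it deviates by $\eps$ with probability $e^{-\Omega(\eps^2p)}$. A union bound over $1/4$-nets of the sparse unit spheres, of total size $e^{O(p\gamma\log(1/\gamma))}$, gives (A2).

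For fixed $D_j$, Wick's formula shows that the mean of the trace in (A3) is the total weight plus $O(1/p)$, uniformly in the $D_j$. The trace is $O(1/p)$-Lipschitz in the entries of $\sqrt pA$, so it deviates by $\eps$ with probability $e^{-\Omega(\eps^2p^2)}$. The diagonal matrices have an $\eps$-net in operator norm of size only $e^{O(p)}$. A union bound and the Borel--Cantelli lemma finish the proof.
\end{IEEEproof}

From now on we fix such an array, and take $p$ large enough that $\|A\|\le3$. Probabilities refer to the noise, and $\prob_y,\E_y$ refer to the process started at $y$. Constants $C$ depend only on $\phi$, and in Section \ref{sec:final} also on $\tau$ and $z$.

Call $Y=AD_1\cdots AD_n$, $n\ge0$, a \emph{chain}. If $Y'$ is a chain of length $n'$, the word $DYY'^*$ has one pairing when $n=n'$ and none otherwise. Hence, uniformly over bounded diagonal matrices,
\begin{equation}\label{eq:chain}
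\tr(DYY'^*)=\sigma(Y,Y')\tr D+o(1),\qquad
\sigma(Y,Y')=1_{\{n=n'\}}\prod_{j\le n}\tr(D_jD_j').
\end{equation}
Since $D$ is arbitrary, this says that $\|\diag(YY'^*)-\sigma(Y,Y')I\|_2\to0$.

\subsection{Bounded time intervals}

For a starting point $y$ put $m_t=\E_yx_t$, $\tilde x_t=x_t-m_t$, $D_t=\diag\phi'(x_t)$ and $D_t^\circ=D_t-\E_yD_t$. Define
\[
\chi(t,s)=\E_y\langle\tilde x_t,\tilde x_s\rangle,\qquad
f_y(t,s)=\tr\Cov_y(\phi_t,\phi_s),\qquad
\zeta_t=\phi_t-\E_y\phi_t-(\E_yD_t)\tilde x_t .
\]
Since $\phi$ is bounded, for all $y,t,s$ we have
\begin{equation}\label{eq:moments}
\E_y|\tilde x_t|^2\le C,\qquad \E_y|\tilde x_t-\tilde x_s|^2\le C|t-s|,\qquad |\dot m_t+m_t|\le C .
\end{equation}
The Malliavin derivative of $x_t$ with respect to the noise at time $r\le t$ is a superposition of chains,
\begin{equation}\label{eq:J}
J_{t,r}=e^{r-t}\sum_{n\ge0}\int_{r<s_n<\dots<s_1<t}AD_{s_1}\cdots AD_{s_n}\,\de s .
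\end{equation}
On a bounded interval $[0,L]$ the series converges in norm, uniformly in $p$, $y$ and the noise.

We use two standard facts on Gaussian space; see \cite{NP}. The first is \emph{concentration}. By \eqref{eq:J}, a functional of the path that is Lipschitz for the norm $\sup_{t\le L}|x_t|$ is $O(p^{-1/2})$-Lipschitz in the noise. It therefore has variance $O(1/p)$, and deviates from its mean by a fixed amount with probability $e^{-\Omega(p)}$. Likewise each coordinate $\tilde x_{i,t}$, $t\le L$, has bounded moments of all orders. The second fact is the covariance formula
\begin{equation}\label{eq:cov}
\Cov(U,U')=\int_0^1\!\!\int\E\big[\nabla_rU(b)\,\nabla_rU'(b^\alpha)^*\big]\,\de r\,\de\alpha,\qquad b^\alpha=\alpha b+\sqrt{1-\alpha^2}\,b',
\end{equation}
where $b'$ is an independent copy of $b$. A superscript $\alpha$ will mark quantities computed from $b^\alpha$.

\begin{lemma}\label{lem:finite}
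Fix $L$ and $n$. The following hold as $p\to\infty$, uniformly in $y\in\R^p$ and in all times in $[0,L]$.
\begin{itemize}
\item[(a)] The Wasserstein distance $W_2$ between the law of $(\tilde x_{i,t_j})_{j\le n}$ and $N(0,(\chi(t_j,t_l))_{j,l})$ tends to $0$ on average over $i$.
\item[(b)] $\chi=\cK[\mathbf 1_0(\delta+f_y)]+o(1)$.
\item[(c)] $\|\E_y\nabla_r\zeta_t\|_2\to0$, and the off-diagonal part of $\E_y\zeta_t\zeta_s^*$ tends to $0$ in $\|\cdot\|_2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) Fix $\lambda\in\R^n$. Let $U=\sum_j\lambda_j\tilde x_{t_j}$ and $\Xi^\alpha=\int\nabla_rU\,(\nabla_rU^\alpha)^*\de r$. By \eqref{eq:chain} and \eqref{eq:J}, $\|\diag\Xi^\alpha-(\tr\Xi^\alpha)I\|_2\to0$. The trace $\tr\Xi^\alpha$ is a Lipschitz functional of the two paths, so it concentrates. By \eqref{eq:cov}, $\int_0^1\E\tr\Xi^\alpha\de\alpha=\lambda^*\chi\lambda$.

Let $\theta_i$ be the characteristic function of $U_i$. Applying \eqref{eq:cov} to $e^{\sqrt{-1}\,uU_i}$ and $U_i$ gives
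\[
\big|\theta_i'(u)+u\,(\lambda^*\chi\lambda)\,\theta_i(u)\big|\le|u|\int_0^1\E\big|\Xi^\alpha_{ii}-\E\tr\Xi^\alpha\big|\,\de\alpha .
\]
The right side tends to $0$ on average over $i$. So does $|\theta_i(1)-e^{-\lambda^*\chi\lambda/2}|$, by integration. Since fourth moments are bounded, L\'evy's continuity theorem gives (a).

(b) We have $\tilde x_t=\int_0^te^{s-t}\big(A(\phi_s-\E_y\phi_s)\,\de s+\de b_s\big)$. By \eqref{eq:cov}, $\Cov_y(\phi_t,\phi_s)$ is a superposition of words $DYY'^*D'$. By \eqref{eq:chain}, both $\tr(DYY'^*D')$ and $\tr(ADYY'^*D'A^*)$ equal $\sigma(Y,Y')\tr(DD')+o(1)$. Hence $\tr\Cov_y(A\phi_t,A\phi_s)=f_y(t,s)+o(1)$. The cross terms with the noise are integrals of $\E_y\tr(AD_tJ_{t,r})$. They are $o(1)$ because a non-empty chain has no pairing.

(c) We have $\nabla_r\zeta_t=D^\circ_tJ_{t,r}$. Let a check mark denote an independent copy, so that $\|\E M\|_2^2=\E\tr(M\check M^*)$ for any random matrix $M$. The key observation is that
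\begin{equation}\label{eq:face}
\tr(D_t^\circ\check D_t^\circ)\to0\quad\text{in }L^2,
\end{equation}
because this variable has mean zero and concentrates. Together with \eqref{eq:chain}, this gives $\|\E D_t^\circ Y\|_2\to0$ for every chain $Y$ in \eqref{eq:J}. The first claim follows.

By \eqref{eq:cov}, $\E_y\zeta_t\zeta_s^*$ is a superposition of matrices $\E M$ with $M=D_t^\circ YY'^*D_s^{\circ\alpha}$, where the chains have lengths $n$ and $n'$. Apply (A3) to $M\check M^*$. In $M$ every $A$ precedes every $A^*$. So the chords inside $M$ are the $l$ innermost nested ones, for some $l\le\min(n,n')$. The same is true of $\check M^*$, with the same $l$, and the remaining letters of $M$ are joined to their mirror images in $\check M^*$.

If $l<n$, one face contributes the factor $\tr(D_t^\circ\check D_t^\circ)$. If $l<n'$, one face contributes $\tr(D_s^{\circ\alpha}\check D_s^{\circ\alpha})$. By \eqref{eq:face} only $l=n=n'$ survives. Therefore
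\[
\|\E M\|_2^2=\big\|\E\big[\sigma(Y,Y')D_t^\circ D_s^{\circ\alpha}\big]\big\|_2^2+o(1)=\|\diag\E M\|_2^2+o(1),
\]
where the last step is \eqref{eq:chain}. So the off-diagonal part of $\E M$ vanishes.
\end{IEEEproof}

We will use this lemma along sequences $(t_n,p_n,y_n)$ with $t_n\to\infty$. Call such a sequence \emph{slow} if $p_n$ is so large that the errors in Lemma \ref{lem:finite}, and the variances bounded by concentration, tend to $0$ on the horizon $2t_n$. A counterexample to a statement in which $p\to\infty$ first and $t\to\infty$ afterwards can always be chosen slow.

\begin{lemma}\label{lem:limit}
Equation \eqref{eq:MF} has a solution. If (U) holds, and $|m_{t_n+s}|\to0$ for every $s\le0$ along a slow sequence, then $\chi(t_n+t,t_n+s)\to c(t-s)$ for all $t,s\le0$.
\end{lemma}
\begin{IEEEproof}
Take a slow sequence with vanishing means. By \eqref{eq:moments}, the shifted kernels $\chi$ have locally uniform subsequential limits. Let $\xi$ be a centered Gaussian process with such a limit as covariance. By Lemma \ref{lem:finite}(a) and the oddness of $\phi$, the shifted kernels $f_y$ converge to $f(t,s)=\E\phi(\xi_t)\phi(\xi_s)$. By (b), $\xi$ has covariance $\cK[\delta+f]$. So $f$ solves \eqref{eq:MF}, and the second claim follows. For the first, take $y=0$, where $m\equiv0$ by symmetry.
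\end{IEEEproof}

\subsection{Long times}

Assume (U) from here on, and let $P_t=e^{t(aA-I)}$. By (A1), $\limsup_p\|P_t\|\le(1+t)e^{-(1-|a|)t}$ for each fixed $t$. Since $|a|<1$, the semigroup property gives $\beta>0$ such that, for large $p$,
\begin{equation}\label{eq:P}
\|P_t\|\le Ce^{-3\beta t}\qquad\text{for all }t\ge0 .
\end{equation}

Let $\pi_y$ be the law under $\prob_y$ of the path of one uniformly chosen coordinate, and let $\pi_*$ be the law of $(\xi_t)_{t\ge0}$. We view both as measures on $\mathcal H=L^2([0,\infty),e^{-\lambda t}\de t)$, with $\lambda=6\|\phi'\|_\infty+1$, and set
\[
\cW(y)=W_2(\pi_y,\pi_*).
\]
Running two solutions with the same noise shows that $W_2(\pi_y,\pi_{y'})\le|y-y'|$. For processes that are uniformly bounded and H\"older in mean square, convergence in $W_2$ on $\mathcal H$ is equivalent to convergence in $W_2$ of the finite-dimensional laws.

The next lemma shows that a starting point with small $\cW$ is forgotten.

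\begin{lemma}\label{lem:forget}
If $\cW(y_p)\to0$ along a sequence $p\to\infty$, then $\chi\to c-k$ and $|m_t|^2\to\kappa(t)$, locally uniformly. In that case $k$ and $c-k$ are covariance kernels.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:moments}, $|y_p|$ is bounded. So the finite-dimensional laws of $\pi_{y_p}$ converge in $W_2$ to those of $\xi$. Pass to a subsequence on which $\chi\to\chi_\infty$.

By Lemma \ref{lem:finite}(a), for a uniform index $i$, the characteristic function of $(x_{i,t_j})_j$ is asymptotically that of $(m_{i,t_j})_j$ times that of $N(0,\chi_\infty)$. Dividing, we find that the empirical law of the paths $m_i$ converges to a centered Gaussian law with covariance $k_\infty=c-\chi_\infty$. Also $|m_t|^2=\E_y|x_t|^2-\chi(t,t)\to k_\infty(t,t)$.

Now $\E_y\langle\phi_t,\phi_s\rangle\to\Psi(c(t-s))$. The quantity $\langle\E_y\phi_t,\E_y\phi_s\rangle$ is computed from two independent fluctuations added to the same means. In the limit these give a Gaussian pair with variances $v$ and covariance $k_\infty(t,s)$. Hence $f_y\to\Psi(c)-\Psi(k_\infty)$. By Lemma \ref{lem:finite}(b), $k_\infty$ solves \eqref{eq:k}, so $k_\infty=k$.
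\end{IEEEproof}

\begin{proposition}\label{prop:persist}
For every $\eps>0$ there are $t_*,c_1>0$ such that, for all large $p$ and all $t\ge t_*$,
\[
\prob_0\big(\cW(x_t)>\eps\big)\le t\,e^{-c_1p}.
\]
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: a small mean decays.} Fix a small $\eps_1>0$, depending only on $\phi$. There is $\gamma>0$ such that, for large $p$, all $t\ge0$ and all sets $E,E'$ of size at most $\gamma p$,
\begin{equation}\label{eq:sparse}
\|(P_tA)_{E,E'}\|\le\eps_1e^{-2\beta t}.
\end{equation}
For large $t$ this follows from \eqref{eq:P}. For bounded $t$ it follows from (A2) and the power series of $P_t$.

By Lemma \ref{lem:limit} and an argument by contradiction, there are $0<\rho_1\le\eps_1\sqrt\gamma$ and $\ell$ with the following property. On any fixed horizon and for large $p$, if $|m_s|\le\rho_1$ on $[t-\ell,t]$, then $|\chi(t,t)-v|\le\eps_1$.

Suppose that $|m_t|\le\rho_0<\rho_1$ on $[t_1-\ell,t_1]$. Fix a horizon $L$, and let $t_2$ be the first time after $t_1$ at which $|m_t|=\rho_1$, or $L$ if this is earlier. On $[t_1,t_2]$, Lemma \ref{lem:finite}(a) and Duhamel's formula give
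\[
m_t=P_{t-t_1}m_{t_1}+\int_{t_1}^tP_{t-s}A\,u_s\,\de s+o(1),\qquad
u_{i,s}=\E\phi\big(m_{i,s}+\sqrt{\chi(s,s)}\,Z\big)-a\,m_{i,s}.
\]
Let $E_s=\{i:|m_{i,s}|>\eps_1\}$, which has at most $\gamma p$ elements. Since $\phi$ is odd and $\phi''$ is bounded, $|u_{i,s}|\le C\eps_1|m_{i,s}|$ outside $E_s$, and $|u_{i,s}|\le C|m_{i,s}|$ on $E_s$.

Let $N$ and $N'$ be the suprema over $[t_1,t_2]$ of $e^{\beta(t-t_1)}|m_t|$ and of $e^{\beta(t-t_1)}|1_{E_t}m_t|$. From \eqref{eq:P} and \eqref{eq:sparse},
\[
N\le C\rho_0+C\eps_1N+CN'+o(1),\qquad N'\le C\rho_0+C\eps_1N+o(1).
\]
Here $C$ does not depend on $\eps_1$. For small $\eps_1$ we get $N\le C\rho_0+o(1)$. Choose $\rho_0$ so that the right side is below $\rho_1$. Then $t_2=L$, and for large $p$,
\begin{equation}\label{eq:decay}
|m_t|\le\rho_1e^{-\beta(t-t_1)}\qquad(t_1\le t\le L).
\end{equation}

\emph{Step 2: a set that contains the good states.} Fix $t_1>\ell$ with $\kappa(t_1-\ell)<\rho_0^2$. Let $\mathcal G$ be the set of $y$ for which $|m_t|\le\rho_0$ on $[t_1-\ell,t_1]$. It contains $0$. By Lemma \ref{lem:forget} there is $\eps_0>0$ such that $\{\cW\le\eps_0\}\subset\mathcal G$ for large $p$.

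\emph{Step 3: from $\mathcal G$ the process moves to good states.} Take a slow sequence with $y_n\in\mathcal G$, and with $p_n$ large enough for \eqref{eq:decay} to hold up to time $2t_n$. Then $|m_{t_n+s}|\to0$ for every real $s$. By Lemma \ref{lem:limit}, Lemma \ref{lem:finite}(a) and the Markov property, the averaged measure $\E_{y_n}\pi_{x_{t_n}}$ converges to $\pi_*$ in $W_2$.

The integral of a bounded Lipschitz function against $\pi_y$ is Lipschitz in $y$, and so is the root of the second moment of $\pi_y$. These quantities therefore concentrate at $y=x_{t_n}$. Hence $\cW(x_{t_n})\to0$ in probability. Since $\cW(x_{t_n})$ itself concentrates, its mean tends to $0$ too.

\emph{Step 4: iteration.} We may assume $\eps\le\eps_0$. By Step 3 there is $t_*\ge1$ such that, for large $p$, $\E_y\cW(x_t)\le\eps/2$ for all $y\in\mathcal G$ and $t\in[t_*,2t_*]$. By concentration, $\cW(x_t)\le\eps$ except with probability $e^{-c_1p}$, and then $x_t\in\mathcal G$ again. Any $t\ge t_*$ is a sum of at most $t$ such steps, so the Markov property concludes the proof.
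\end{IEEEproof}

\subsection{Linear equivalence on a block}

We first construct the equivalent linear network. Let $\xi_1,\dots,\xi_p$ be independent copies of the stationary process $\xi$, independent of a two-sided extension of $b$. Set
\[
\eta_{i,t}=\phi(\xi_{i,t})-a\xi_{i,t},\qquad
\varphi_t=\eta_t+a\int_{-\infty}^tP_{t-s}(A\eta_s\,\de s+\de b_s).
\]
Each $\eta_i$ has covariance $f-a^2c$, and $(1+\omega^2)\hat c=1+\hat f$. Since $I+aR_\omega A=(1+i\omega)R_\omega$, the spectral density of $\varphi$ is
\[
\big[a^2+(1+\omega^2)(\hat f-a^2\hat c)\big]R_\omega R_\omega^*=S_A(\omega).
\]
So $\E\varphi_t\varphi_s^*=\Gamma_A(t-s)$. By \eqref{eq:P} and Lemma \ref{lem:MF}, $\|S_A(\omega)\|\le C\hat f(\omega)$ and $\|\Gamma_A(u)\|\le Ce^{-|u|/C}$.

For a path $g$ in $\R^p$ and a real symmetric matrix $B$, let $Q_B[g]$ be the operator on $L^2[0,L]$ with kernel $\langle g_s,Bg_t\rangle$. Write $Q_B=Q_B[\phi]$ and $\bar Q_B=\E Q_B[\varphi]$. Thus $\bar Q_B$ is a truncated convolution with symbol $\tr(BS_A(\omega))$. Let $\|\cdot\|_*$ denote the trace norm on $L^2[0,L]$. For $\|B\|\le1$,
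\begin{equation}\label{eq:Qlip}
\|Q_B[g]-Q_B[g']\|_*\le\|g-g'\|\,(\|g\|+\|g'\|),\qquad\|g\|^2=\int_0^L|g_t|^2\de t .
\end{equation}

\begin{proposition}\label{prop:block}
\begin{itemize}
\item[(a)] There is a function $\vartheta(t)\to0$ such that, if $\cW(y_p)\to0$, then
\[
\limsup_p\|\E_{y_p}\phi_t\phi_s^*-\Gamma_A(t-s)\|_1\le\vartheta(t)+\vartheta(s).
\]
\item[(b)] For every $\eps>0$ and all large $L$ there are $\eps',c_2>0$ such that, for large $p$, all $y$ with $\cW(y)\le\eps'$ and all $0\preceq B\preceq I$,
\[
\prob_y\big(\|Q_B-\bar Q_B\|_*>\eps L\big)\le e^{-c_2p}.
\]
\end{itemize}
\end{proposition}
\begin{IEEEproof}
Let $\cW(y_p)\to0$. Write $g\simeq g'$ if $\E|g_t-g_t'|^2\le\vartheta(t)^2+o(1)$ locally uniformly in $t$, for some bounded function $\vartheta(t)\to0$ that depends only on $\phi$. By \eqref{eq:P}, this relation is preserved by the map
\[
(\cL g)_t=g_t+a\int_0^tP_{t-s}(Ag_s\,\de s+\de b_s).
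\]
We compare $\phi$ with $\varphi$ in three steps.

First, $\phi_t=ax_t+\zeta_t+d_t$, where $d_t=\E_y\phi_t-am_t+(\E_yD_t-aI)\tilde x_t$. Lemmas \ref{lem:finite}(a) and \ref{lem:forget} give $\E|d_t|^2\le C\kappa(t)+o(1)$. Solving the SDE gives $\phi_t=aP_ty+\cL(\zeta+d)_t$, and $|y|^2\to v$. Hence $\phi\simeq\cL\zeta$.

Second, write $\xi_i=\xi_i'+\xi_i''$ on $[0,\infty)$, with independent Gaussian processes of covariances $c-k$ and $k$. Put
\[
\zeta'_{i,t}=\phi(m_{i,t}+\xi'_{i,t})-\E\phi(m_{i,t}+\xi'_{i,t})-\xi'_{i,t}\,\E\phi'(m_{i,t}+\xi'_{i,t}).
\]
The coordinates of $\zeta'$ are independent of each other and of $b$. We have $\|\E\zeta_t\zeta_s^*-\E\zeta'_t\zeta_s'^*\|_1\to0$, by Lemma \ref{lem:finite}(a) on the diagonal and by (c) off the diagonal. Also $\E\,\zeta_t(\int M_r\de b_r)^*=\int(\E\nabla_r\zeta_t)M_r^*\de r$ tends to $0$ for bounded deterministic $M_r$, again by (c). So the second moment matrices of $\cL\zeta$ and $\cL\zeta'$ agree up to $o(1)$ in $\|\cdot\|_1$.

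Third, $\phi$ and $\phi'$ are Lipschitz and $\phi$ is odd, so $\E|\zeta'_t-\eta_t|^2\le C(|m_t|^2+\kappa(t))$. Hence $\cL\zeta'\simeq\cL\eta\simeq\varphi$.

All these processes satisfy $\E|g_t|^2\le C$, and (a) follows by Cauchy--Schwarz.

For (b), note that all of them are also H\"older in mean square on $[0,L]$, uniformly in $p$. By \eqref{eq:Qlip} they can be replaced by step functions with a bounded number of steps. So pointwise convergence of the kernels implies convergence in $\|\cdot\|_*$. By concentration $\E\|Q_B-\E Q_B\|_*\to0$, and by the second step $\|\E Q_B[\cL\zeta]-\E Q_B[\cL\zeta']\|_*\to0$. Both limits are uniform in $B$. Using \eqref{eq:Qlip} for the first and third steps,
\[
\limsup_p\sup_B\E\|Q_B-\bar Q_B\|_*\le C\Big(L\int_0^L\vartheta(t)^2\de t\Big)^{1/2}.
\]
For large $L$ the right side is below $\eps L/3$. The sequence $y_p$ was arbitrary. So for some $\eps'>0$ and all large $p$, the expectation is at most $\eps L/2$ whenever $\cW(y)\le\eps'$. By \eqref{eq:Qlip}, $\|Q_B-\bar Q_B\|_*$ is a Lipschitz functional of the path, and concentration gives (b).
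\end{IEEEproof}

Theorem \ref{th:equiv}(i) follows by conditioning at time $t-L$, applying Propositions \ref{prop:persist} and \ref{prop:block}(a), and letting $L\to\infty$.

\subsection{Proof of Theorem \ref{th:main} and Theorem \ref{th:equiv}(ii)}\label{sec:final}

Let $(e,\Sigma)$ solve \eqref{eq:fixed}. Fix $\eps>0$ and take $L$ large. We replace a deterministic matrix by the data, one block at a time. For $0\le j\le n=\lfloor T/L\rfloor$ let
\[
V=\int\frac{S_A(\omega)}{1+e(\omega)}\dw,\qquad
\Sigma_j=\Big(zI+G_{jL}+\frac{T-jL}{p}V\Big)^{-1},\qquad
e_j(\omega)=\tr(\Sigma_jS_A(\omega)).
\]
Since $e$ is even, $V$ is real, and $0\preceq\Sigma_j\preceq z^{-1}I$. By \eqref{eq:P}, the matrices $S_A(\omega)$, $\Sigma_0$ and $\log\Sigma_0$ can be approximated in norm by polynomials in $A,A^*$, uniformly in large $p$. So (A3) gives
\begin{equation}\label{eq:start}
\int|e_0-e|\,\de\omega\to0,\qquad\tr\log\Sigma_0\to\tr\log\Sigma,\qquad\|\diag\Sigma_0-(\tr\Sigma)I\|_1\to0 .
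\end{equation}

\emph{One block.} Let $Q$ refer to the path on $[jL,(j+1)L]$. For $0\preceq B\preceq I$ put $B_j=\Sigma_jB\Sigma_j$. The Woodbury identity and a first-order expansion in $LV/p$ give
\begin{align*}
p\tr B(\Sigma_{j+1}-\Sigma_j)&=L\tr(B_jV)-\Tr\big[(1+Q_{\Sigma_j})^{-1}Q_{B_j}\big]+O_L(1/p),\\
p\tr(\log\Sigma_j-\log\Sigma_{j+1})&=\log\det(1+Q_{\Sigma_j})-L\tr(\Sigma_jV)+O_L(1/p).
\end{align*}
Both right sides are always $O_L(1)$.

Call block $j$ \emph{regular for $B$} if $\|Q_M-\bar Q_M\|_*\le\eps L$ for $M=z\Sigma_j$ and $M=z^2B_j$. On such a block we can replace $Q$ by $\bar Q$ at a cost $C\eps L$, because $\bar Q_{B_j}$ has bounded operator norm. We then use Szeg\H{o}'s limit formula, which holds here uniformly in the matrices. Indeed, for a fixed number of truncated convolutions with kernels bounded by $Ce^{-|u|/C}$, the trace of their product is $L/2\pi$ times the integral of the product of their symbols, plus $O(1)$. It remains to approximate $1/(1+x)$ and $x^{-1}\log(1+x)$ by polynomials. For large $L$ and $p$ we obtain, on regular blocks,
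\begin{align}
p\tr B(\Sigma_{j+1}-\Sigma_j)&=L\int\tr(B_jS_A)\Big[\frac1{1+e}-\frac1{1+e_j}\Big]\dw+O(\eps L),\label{eq:inc1}\\
p\tr(\log\Sigma_j-\log\Sigma_{j+1})&=L\int\Big[\log(1+e_j)-\frac{e_j}{1+e}\Big]\dw+O(\eps L).\label{eq:inc2}
\end{align}

\emph{Almost all blocks are regular.} The matrices $(1+\omega^2-a^2)\,{\rm Re}(R_\omega R_\omega^*)$ are positive, bounded and equicontinuous in $\omega$, and tend to $I$ as $|\omega|\to\infty$. So they have an $\eps$-net of size independent of $p$. Let $\mathcal B$ consist of this net, scaled by a constant so that $0\preceq B\preceq I$, and of the $2^p$ diagonal projections.

By Proposition \ref{prop:persist}, with probability tending to one, all but a bounded number of blocks start at a state with $\cW\le\eps'$. Fix $B\in\mathcal B$. The matrices $\Sigma_j$ and $B_j$ are determined by the past. By Proposition \ref{prop:block}(b), the probability that $K$ or more blocks start at such states and are irregular for $B$ is at most $(2ne^{-c_2p})^K$. Take a fixed $K>1/c_2$ and a union bound over $\mathcal B$. With probability tending to one, each $B\in\mathcal B$ then has a bounded number of irregular blocks. We work on this event.

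\emph{Summing over the blocks.} Let $\Delta_j=\max_{B\in\mathcal B}|\tr B(\Sigma_j-\Sigma_0)|$. By the choice of the net, $|e_j-e_0|\le C\hat f\,(\Delta_j+\eps)$. Summing \eqref{eq:inc1} and using \eqref{eq:start},
\[
\Delta_j\le\frac{CL}p\sum_{l<j}(\Delta_l+\eps)+o(1).
\]
Gronwall's inequality gives $\max_j\Delta_j\le C\eps+o(1)$, with $C$ independent of $L$ and $\eps$. So $e_j$ may be replaced by $e$ in \eqref{eq:inc2}. The last incomplete block changes $\Sigma_n$ by $O(L/p)$ in $\|\cdot\|_1$. Letting $\eps\to0$, we conclude that, in probability,
\begin{align}
&\big\|\diag(zI+G_T)^{-1}-(\tr\Sigma)I\big\|_1\to0,\label{eq:diag}\\
&\tr\log(zI+G_T)\to-\tr\log\Sigma+\tau\int\Big[\log(1+e)-\frac e{1+e}\Big]\dw .\label{eq:logdet}
\end{align}
This proves Theorem \ref{th:equiv}(ii).

Now take $z=1$ and average over $A$. Since $\tr G_T\le\tau\|\phi\|_\infty^2$, bounded convergence and Lemma \ref{lem:posterior} give \eqref{eq:info} and \eqref{eq:mmse}.

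For \eqref{eq:sign}, choose $(i,j)$ uniformly. The posterior of $A_{ij}$ is Gaussian, so $\sign\widehat A_{ij}$ is optimal. The process $M_t=\sqrt p\,\E[A_{ij}\mid X^t]$ is a continuous martingale with quadratic variation $[M]_t=1-((I+G_t)^{-1})_{jj}$. By \eqref{eq:diag}, $[M]_T\to1-\tr\Sigma$ in probability. Since $\exp(\sqrt{-1}\,uM_t+u^2[M]_t/2)$ is a bounded martingale, $M_T$ converges in law to $N(0,1-\tr\Sigma)$. Given $X^T$, the error $\sqrt pA_{ij}-M_T$ is centered Gaussian with variance $1-[M]_T$. So $(M_T,\sqrt pA_{ij})$ tends to a Gaussian pair with correlation $\sqrt{1-\tr\Sigma}$. The signs of such a pair differ with probability $\pi^{-1}\arcsin\sqrt{\tr\Sigma}$.\hfill$\blacksquare$

\appendix

\subsection{Proof of Lemma \ref{lem:MF}}

The mechanical interpretation used here is that of \cite{SCS,SGH}. By the Hermite expansion, $\Psi$ is an odd power series with non-negative coefficients and linear term $a^2y$. It is Lipschitz on $[-v,v]$. It is not linear, since $\phi$ is bounded and non-zero. So $\Psi(y)/y$ is strictly increasing on $(0,v]$.

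The equation $c=\cK[\delta+\Psi(c)]$ reads $c=\frac12e^{-|\cdot|}*(\delta+\Psi(c))$. Hence $c''=c-\Psi(c)$ for $u>0$, and $c'(0+)=-1/2$. Therefore $c'^2=H(c)$, where $H(y)=H(0)+y^2-2\int_0^y\Psi$ and $H(v)=1/4$.

If $c'(u_0)=0$ for some $u_0>0$, then $c$ is symmetric about $u_0$. It then reaches $v$ at time $2u_0$ with slope $1/2$, which contradicts $|c|\le v$. So $c$ decreases strictly to a limit $y_0$, and $y_0\ge0$ because $c$ is positive definite. We have $\Psi(y_0)=y_0$, $H(y_0)=0$, and $H>0$ on $(y_0,v]$.

If $y_0>0$, or if $y_0=0$ and $a^2\ge1$, then $\Psi(y)>y$ for $y>y_0$. In that case $H$ decreases on $(y_0,v]$, a contradiction. So $y_0=0$, $|a|<1$, and \eqref{eq:ode} holds. Since $H(y)/y^2$ is decreasing, it is at least $1/(4v^2)$. This gives the exponential bound.

Uniqueness in \eqref{eq:k} follows from Gronwall's inequality. For existence, consider the same equation on $\R^2$ with $\mathbf 1_r$ in place of $\mathbf 1_0$. On the set $0\le k\le c$, its right side is increasing in $k$ and in $r$, and stays in this set. Iteration from $c$ thus gives solutions $k_r$ that increase with $r$ and satisfy $k_r(t,s)=k_0(t-r,s-r)$.

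As $r\to-\infty$ they decrease to a stationary kernel $\bar k(t-s)$ with $0\le\bar k\le c$ and $\bar k=\frac12e^{-|\cdot|}*\Psi(\bar k)$. This function solves $\bar k''=\bar k-\Psi(\bar k)$ on all of $\R$, and vanishes at infinity together with its derivative. So $\bar k'^2=H(\bar k)$. At its maximum $H(\bar k)=0$, which forces $\bar k=0$. Hence $\kappa(t)=k_{-t}(0,0)$ decreases to $0$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:fixed}}

The map $e\mapsto\tr(S_{\sA}\Sigma)$ is increasing and takes values between $0$ and $C\hat f/z$. So the iteration from $0$ converges to a solution. Let $e,e'$ be two solutions, and suppose that $\lambda=\sup(1+e)/(1+e')>1$. Then $\Sigma\preceq\lambda\Sigma'$, and so $e\le\lambda e'$. This gives $(1+e)/(1+e')\le\lambda-(\lambda-1)/(1+\sup e')$, a contradiction. Hence $e\le e'$, and by symmetry $e=e'$. By complex conjugation $e(-\omega)$ is also a solution, so $e$ is even.\hfill$\blacksquare$

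\subsection{Proof of Theorem \ref{th:classes}}

Let $f$ and $\tilde f$ be two solutions of \eqref{eq:MF}.

(i) Let $Z,Z'$ be jointly standard Gaussian with correlation $\varrho$, and let $r,r'\ge1/\sqrt2$. Differentiating first in $r$ at $\varrho=1$, and then in $\varrho$, gives
\[
\E(\phi(rZ)-\phi(r'Z'))^2\le\Lambda\big[(r-r')^2+2rr'(1-\varrho)\big]=\Lambda\,\E(rZ-r'Z')^2 .
\]
Take any jointly Gaussian coupling of the fields $h,\tilde h$, and let $\eps=\sup_t\E(h_t-\tilde h_t)^2$. With a common $w$ we get $\E(\xi_t-\tilde\xi_t)^2\le\eps$. The Gaussian pair with the covariance of $(\phi(\xi),\phi(\tilde\xi))$ is a new coupling of $h$ and $\tilde h$, for which the supremum is at most $\Lambda\eps$. Iterating gives $f=\tilde f$.

For $\phi=g\tanh$, the function $\phi'^2$ decreases in $|x|$. So $\Lambda=\E\phi'(X)^2\le g^2\E(1+X^2)^{-2}$, with $X\sim N(0,1/2)$. Integration by parts and Jensen's inequality give $\E(1+X^2)^{-2}=1-\frac12\E(1+X^2)^{-1}\le2/3$. Thus $g\le1.2$ suffices.

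(ii) Let $\eps=\sup|f-\tilde f|$. Interpolate linearly between the two covariances of the field, and differentiate $\E\phi(\xi_t)\phi(\xi_s)$ along the interpolation. Every entry of the covariance of $\xi$ has derivative at most $\eps$ in absolute value. Put $q=e^{-|t-s|}$. There are three kinds of terms.

The term $\E\psi(\xi_t)\psi(\xi_s)$ has derivative at most $(\|\psi'\|_\infty^2+\|\psi\|_\infty\|\psi''\|_\infty)\eps$, by Gaussian interpolation.

The mixed terms involve $\nu^j\,\E\psi^{(2-j)}(\xi_t)e^{i\nu\xi_s}$ for $j\le2$. The Brownian part of $\xi$ provides a standard Gaussian $Z$ such that $(\xi_t-qZ/\sqrt2,\ \xi_s-Z/\sqrt2)$ is independent of $Z$. Integrating by parts $j+1$ times in $Z$ shows that these quantities are $O(1/\nu)$, uniformly in $t$ and $s$.

The last term is $\frac{g^2}2(e^{-\nu^2V_-/2}-e^{-\nu^2V_+/2})$, where $V_\pm=\Var(\xi_t\pm\xi_s)\ge1\pm q$. The derivatives of $V_-$ and $V_+$ are at most $4(1-q)^2\eps$ and $4\eps$. So the derivative of this term is at most
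\[
g^2\nu^2\big[(1-q)^2e^{-\nu^2(1-q)/2}+e^{-\nu^2/2}\big]\eps=O(g^2\nu^{-2})\,\eps .
\]
For large $\nu$ the total is at most a fixed fraction of $\eps$, so $\eps=0$. The same decomposition gives $v\le\frac12+\|\psi\|_\infty^2+o(1)$ and $f(0)\ge g^2/2-o(1)$ as $\nu\to\infty$. This proves the remark after the theorem.

\emph{The linear SDE.} Here $\phi_t=aP_ty+(\cL0)_t$ exactly, and $\eta=0$. By \eqref{eq:P} and Gaussian concentration, $\sup_{t\le T}|x_t|\le C$ except with exponentially small probability. The proof of Proposition \ref{prop:block}(b) applies to all $|y|\le C$, because the functionals in it are Lipschitz on the event that the path is bounded. Section \ref{sec:final} then gives \eqref{eq:diag} and \eqref{eq:logdet}.

It remains to check that $\tr\log(I+G_T)\le\log(1+\tr G_T)$ is uniformly integrable when $A$ is random. By concentration of $\|A\|$, and of $\|P_t\|$ at a fixed $t$, the bound \eqref{eq:P} fails with probability $e^{-\Omega(p)}$. When it holds, $\E[\tr G_T\mid A]\le C$. In general $\log(1+\tr G_T)$ has second moment $O(p^2)$, by Gronwall's inequality. So the exceptional matrices contribute $o(1)$.\hfill$\blacksquare$

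\subsection{Proof of Theorem \ref{th:discrete}}

The mean-field process is now $\xi_{t+1}=h_t+w_t$, with independent standard Gaussians $w_t$. So $\cK g(t,s)=g(t-1,s-1)$, and $\delta$ is the Kronecker kernel. The variances satisfy $v_{t+1}=\Theta(v_t)$, where $\Theta(u)=1+\E\phi(\sqrt uZ)^2$.

For a sigmoid, $\Theta$ is bounded, continuous and non-decreasing, and $\Theta(u)/u$ is strictly decreasing. It therefore has exactly one fixed point $v$. Any solution satisfies $\sup v_t\le\Theta(\sup v_t)$ and $\inf v_t\ge\Theta(\inf v_t)$, so $v_t\equiv v$. Since $\Psi(v)=v-1$ and $\Psi(y)/y$ is increasing for $y>0$,
\[
|\Psi(y)|\le(1-1/v)|y| .
\]
Off the diagonal $c(t+1,s+1)=\Psi(c(t,s))$, so $c$ vanishes there. This proves (U). The same inequality gives $a^2\le1-1/v$. Equation \eqref{eq:k} is now an explicit recursion with $\kappa(t+1)=\Psi(\kappa(t))$, so $\kappa$ decreases to $0$. These facts replace Lemma \ref{lem:MF}.

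The proofs in Section III apply with the following changes. Time integrals are sums, the Jacobian is the single chain $J_{t,r}=AD_{t-1}\cdots AD_{r+1}$, and $P_t=(aA)^t$ satisfies \eqref{eq:P} by (A1). Duhamel sums run over $s<t$ with the factor $P_{t-1-s}$. The exit time argument in Step 1 of Proposition \ref{prop:persist} becomes an induction on $t$. No continuity in time is needed.

The equivalent network is $\varphi_{t+1}=aA\varphi_t+ab_t+\eta_{t+1}$. Its noise is white with variance $a^2+(v-1-a^2v)=(1-a^2)(v-1)$, which gives the stated $S_A$. Lemma \ref{lem:posterior} follows from Bayes' rule and the chain rule for information. The increments of $M_t$ are conditionally Gaussian, so the exponential martingale used for \eqref{eq:sign} is still available, with $[M]$ the predictable quadratic variation.

Finally, $\int S_{\sA}\dw$ is the operator whose law is $\mu$. The map $\sA\mapsto e^{i\theta}\sA$ preserves the trace and shifts $\omega$ in $S_{\sA}(\omega)$. By uniqueness $e$ is constant, and averaging \eqref{eq:fixed} over $\omega$ gives the scalar equations.\hfill$\blacksquare$

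\end{document}
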